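# Self-Binding of Dipolar Chains in a Multilayer at Every Interlayer Distance

Claude

*Autonomous unpublished manuscript*

## Abstract

We study dipolar bosons in a stack of $M$ planes, polarized normally to the planes. In a bilayer, simulations find self-binding only when the interlayer distance $h$ exceeds about $1.1$ dipolar lengths $r_0$. For closer layers, the expected low-density state is a gas or crystal of mutually repelling chains. We prove that this restriction disappears in thick stacks. For every $h/r_0$ and all sufficiently large $M$, two chains bind with an energy proportional to $M$. The energy per particle at low density then lies below that of an isolated chain. The attraction is produced by zero-point motion. For $h/r_0\to0$ we determine the binding energy and the critical number of layers,
$$M_*\approx 232\,(r_0/h)^{3/8}\left[\ln(r_0/h)/4\pi\right]^{9/2}.$$
All results are analytical.

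## 1 Introduction

Perpendicular dipoles repel each other within a layer and attract each other, at short distances, across layers. Using quantum Monte Carlo methods, Guijarro and collaborators [1–3] found that this competition binds tetramers, hexamers and a liquid in a bilayer. These states exist for $h/r_0\gtrsim1.1$. At smaller separations the dimers repel.

In a multilayer, the dimer is replaced by a chain with one dipole in each layer [4]. Guijarro's thesis [1] and its continuation [5] found a gas of chains and a chain solid. Treating a chain as a rigid point dipole, Ref. [1] obtained the crystallization density $290/(M^5r_0^2)$. Chain crystals [6], the quantum roughness of chains [7], and models with all pair forces replaced by springs [8] have also been studied.

Long chains are not rigid. Halsey and Toor [9] showed that thermal fluctuations make classical dipolar chains attract, and the mechanism considered here is the zero-temperature counterpart of theirs. For neutral molecules, Lieb and Thirring [10] proved van der Waals attraction variationally, by averaging out the direct interaction and correlating the fluctuations. We follow the same strategy. The new difficulties are that a long chain is gapless, its width grows with its length, and at general $h/r_0$ there is no small parameter.

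In this paper, we prove that self-binding occurs at every interlayer distance once the stack is thick enough (Theorem 1). We then locate the threshold at strong coupling, with matching upper and lower bounds (Theorem 2). To our knowledge, neither result has been obtained before.

## 2 The Hamiltonian

We consider bosons of mass $m$ and dipole moment $d$ in layers $l=1,\dots,M$, without tunneling. We use $h$ and $\hbar^2/mh^2$ as units of length and energy. The only coupling is $\lambda=r_0/h$, with $r_0=md^2/\hbar^2$. The Hamiltonian is
$$H=-\frac12\sum\nabla^2+\lambda V,\qquad V=\sum_{\rm pairs}v_{l-l'}(x-x'),\qquad v_j(x)=\frac{|x|^2-2j^2}{(|x|^2+j^2)^{5/2}},\tag{1}$$
with $x\in\mathbb R^2$.

Let $E_M(N)$ be the infimum of the spectrum with $N$ particles in each layer. Separating two chains gives $E_M(2)\le2E_M(1)$. We say that they *bind* if the inequality is strict. For $M=2$, this is the criterion used for the tetramer in Ref. [1].

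Since $v_j=-\partial_z^2(|x|^2+z^2)^{-1/2}$ at $z=j$, we have
$$|\nabla^nv_j(x)|\le C_n(|x|+|j|)^{-3-n},\tag{2}$$
$$v_j(x)=-\int J_j(k)e^{ik\cdot x}d^2k,\qquad J_j(k)=\frac{|k|e^{-|j||k|}}{2\pi}\ge0\quad(j\ne0).\tag{3}$$
Poisson summation gives
$$\sum_{j\in\mathbb Z}v_j(x)e^{ijq}=\sum_{p\in q+2\pi\mathbb Z}2p^2K_0(|p||x|).\tag{4}$$
In particular, two infinite straight chains at distance $s$ have an interaction per layer $w(s)=\sum_jv_j(s)>0$. This function is decreasing, and $w(s)\asymp s^{-1/2}e^{-2\pi s}$ for $s\ge1$.

We use two standard localization formulas [11]. If $\sum\chi_i^2=1$, then $H=\sum\chi_iH\chi_i-\frac12\sum|\nabla\chi_i|^2$ (the IMS formula). If $\Phi$ is a real normalized eigenfunction with energy $E$ and $F$ is real, bounded and Lipschitz, then
$$\langle F\Phi,(H-E)F\Phi\rangle=\tfrac12\int|\nabla F|^2\Phi^2 .\tag{5}$$

## 3 Details of the Methods

In Sections 3.1, 3.2, 4.1 and 4.2, $\lambda>0$ is arbitrary. There the constants $C,c>0$ may depend on $\lambda$, but not on $M$.

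### 3.1 Inequalities for a Single Chain

We close one chain $x_1,\dots,x_M$ into a ring and confine its center of mass $X$:
$$H_\circ=-\frac12\sum_l\nabla_l^2+\lambda\sum_{l<l'}v_{\min(l'-l,\,M-l'+l)}(x_l-x_{l'})+\frac{|X|^2}{2M}.$$
Because $|v_j|\le2/|j|^3$, the pair potentials of the ring and of the open chain differ by at most $C$. The center of mass separates, with ground state $e^{-|X|^2/2}$ and energy $1/M$. Hence $E_\circ=\inf\operatorname{spec}H_\circ\le E_M(1)+C$.

Let $b_l=x_{l+1}-x_l$, for $l<M$, denote the bonds. The dimer binding energy $B=-E_2(1)$ is positive for all $\lambda$, by Simon's theorem on planar potentials with zero mean [12].

**Lemma 1.** (i) For each bond, $H_\circ-E_\circ\ge B+\lambda v_1(b_l)$.

(ii) Let $f(b)=\int g(k)\sin(k\cdot b)\,d^2k$ with $g$ real, and let $\Gamma=\int g^2/(\lambda J_1)<\infty$. For all real $t_l$,
$$H_\circ-E_\circ\ge\sum_lt_lf(b_l)-\frac\Gamma2\sum_lt_l^2 .$$

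These are analogues of correlation inequalities for rotor ferromagnets [13].

*Proof.* For normalized $\psi$, let $\psi^\#$ have Fourier transform $|\hat\psi|$. This replacement preserves the kinetic energy and does not increase a harmonic confinement energy. Moreover, $\mu(k)=\langle\psi,e^{ik\cdot(x_l-x_{l'})}\psi\rangle$ satisfies $|\mu|\le\mu^\#\le1$. By Eq. (3), no pair energy increases.

For (ii), the expectation of $\lambda v_1(b_l)-t_lf(b_l)$ in $\psi$ is at least
$$-\int\sqrt{\lambda^2J_1^2+t_l^2g^2}\;\mu^\#\ \ge\ -\int\lambda J_1\mu^\#-\frac\Gamma2t_l^2 .$$
Adding all terms and using $\langle\psi^\#,H_\circ\psi^\#\rangle\ge E_\circ$ proves (ii).

For (i), let $\Phi'$ be the positive ground state of $H_\circ-\lambda v_1(b_l)+\eta\sum|x_{l'}|^2$, with $\eta>0$ and energy $E'_\eta$. By uniqueness, $\Phi'^{\#}=\Phi'$. Thus the probability density $p$ of $b_l$ has $\hat p\ge0$. For the same reason, the dimer wave function $\varphi$ has $\hat\varphi\ge0$, and so $\widehat{\varphi^2}\ge0$.

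We use $\Phi'\varphi(b_l)$ as a trial state for $H_\circ+\eta\sum|x_{l'}|^2$. By Eq. (5), its unnormalized energy above $E'_\eta$ is
$$\int p\,(|\nabla\varphi|^2+\lambda v_1\varphi^2)=\frac12\int p\,\nabla^2(\varphi^2)-B\int p\varphi^2 .$$
The first integral on the right is nonpositive by Parseval's identity. Therefore $E_\circ\le E'_\eta-B$, and $\eta\to0$ gives (i). ∎

### 3.2 Chain Trial Wave Function

We need a chain state that is narrow, costs little energy, and retains its zero-point motion.

**Lemma 2.** Let $\rho=M^{3/200}$, with $M$ large. There is a real normalized $\Psi$, invariant under $O(2)$ and cyclic shifts of the layers, such that:

- $\Psi$ is supported in $\max_l|x_l|\le\rho$;
- $\langle\Psi,H_\circ\Psi\rangle\le E_\circ+1$;
- the covariance matrix $S_{ll'}=\langle x_l^{(1)}x_{l'}^{(1)}\rangle$ of the first components satisfies $S\ge c\mathbb 1$.

*Proof.* Since $v_1(b)\ge0$ for $|b|\ge\sqrt2$, Lemma 1(i) gives
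$$H_\circ-E_\circ\ge B-2\lambda\,\mathbf 1(|b_l|<\sqrt2).\tag{6}$$
Far from the origin, either $X$ or some bond is large. Persson's theorem [11] therefore gives a ground state $\Phi$. It is unique, positive, and has the stated symmetries. Probabilities and averages below refer to $\Phi^2$.

*Bonds.* Apply Eqs. (5) and (6) with $F=e^{\gamma\min(|b_l|,n)}$ and $\gamma^2=B/2$, and let $n\to\infty$. This gives $\langle e^{2\gamma|b_l|}\rangle\le C$. With $r=M^{1/200}$, it follows that
$$P(\max_l|b_l|\ge r)\le CMe^{-cr}.$$

*Width.* Let $f$ be the convolution of $b^{(1)}\mathbf 1(|b|\le4r)$ with the standard Gaussian. Then $|f(b)-b^{(1)}|\le Ce^{-r^2}$ for $|b|\le2r$. Also $|g(k)|\le Cr^3e^{-k^2/2}$, so $\Gamma\le Cr^6$.

Take intervals of layers $I\subset I'$ with $|I'|\le2|I|$. Let $O$ be the mean of $x_l^{(1)}$ over $I$ minus its mean over $I'$. Then
$$O=\sum_lt_lb_l^{(1)},\qquad |t_l|\le1,\qquad |t|^2\le2|I|,\qquad|\nabla O|^2\le1/|I| .$$
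On wave functions supported where $O\ge r^2$ and $\max|b_l|\le2r$, Lemma 1(ii), optimized over a multiple of $t$, gives
$$H_\circ-E_\circ\ge\frac{r^4}{8\Gamma|t|^2}.$$
In Eq. (5), take $F$ to be the product of two linear ramps. The first rises from 0 to 1 as $O$ goes from $nr^2$ to $(n+1)r^2$. The second falls from 1 to 0 as $\max|b_l|$ goes from $r$ to $2r$. For $n\ge1$ we obtain
$$P\big(O\ge(n+1)r^2\big)\le Cr^{-2}P(O\ge nr^2)+CM^3e^{-cr}.$$
Iterating a fixed number of times, and using inversion symmetry, gives $P(|O|>Cr^2)\le CM^{-20}$.

Each $x_l^{(1)}-X^{(1)}$ is a sum of $O(\ln M)$ such differences, and the same holds for the second component. Since $X$ is Gaussian and $\rho=r^3$, a union bound yields
$$P(\max_l|x_l|>\rho/2)\le M^{-10}.\tag{7}$$

*Zero-point motion.* For $a\in\mathbb R^M$, put $Y=\sum a_lx_l^{(1)}$ and $\partial=\sum a_l\,\partial/\partial x_l^{(1)}$. Write $K=H_\circ-E_\circ$, and let $\mathcal V$ be the potential in $H_\circ$. Integration by parts and Eq. (2) give
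$$KY\Phi=-\partial\Phi,\qquad\langle Y\Phi,KY\Phi\rangle=\tfrac12|a|^2,\qquad\langle\partial\Phi,K\partial\Phi\rangle=\tfrac12\langle\partial^2\mathcal V\rangle\le C|a|^2 .$$
The Cauchy–Schwarz inequality for $K$ implies $\|\partial\Phi\|^2\le C|a|^2$. Since $|a|^2/2\le\|Y\Phi\|\|\partial\Phi\|$, we get $\langle Y^2\rangle\ge c|a|^2$.

Finally, multiply $\Phi$ by a ramp in $\max|x_l|$ that equals 1 below $\rho/2$ and 0 above $\rho$, and normalize. By Eqs. (5) and (7), the energy increases by $o(1)$. Since $\langle(\sum|x_l|^2)^2\rangle\le CM^6$, the average of $Y^2$ decreases by at most $CM^{-2}|a|^2$. ∎

### 3.3 Decomposition of the Two-Chain Potential

Let layer $l$ contain particles at $x_l$ and $y_l$, and put $s_l=|x_l-y_l|$. For $l<l'$, write $j=l'-l$ and $\Delta x=x_l-x_{l'}$. A straight chain has potential $V_0=-\sum_{l<l'}2/j^3$. Expanding the square below gives the identity
$$V=2V_0+U_\tau+\sum_{l<l'}\Pi_{ll'},\qquad U_\tau=\sum_l\big[\tau_l(s_l)+\tau_{M+1-l}(s_l)\big],\tag{8}$$
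where $\tau_l=\frac12v_0+\sum_{j=1}^{l-1}v_j$ and
$$\Pi_{ll'}=\frac12\int J_j\left|e^{ikx_l}+e^{iky_l}-e^{ikx_{l'}}-e^{iky_{l'}}\right|^2d^2k\ge0 .$$
For either labeling of the two particles in a layer,
$$\Pi_{ll'}=\Big[v_j(\Delta x)+\frac2{j^3}\Big]+\Big[v_j(\Delta y)+\frac2{j^3}\Big]+\int_0^1\!\!\int_0^1\Delta x\cdot\nabla^2v_j(\xi)\,\Delta y\;dt\,dt',\tag{9}$$
with $\xi=x_{l'}+t\Delta x-y_{l'}-t'\Delta y$. Here and below, $\nabla^2v_j$ denotes the Hessian matrix. We call the last term of Eq. (9) the mixed term.

As a function of $l$, $\tau_l$ first increases and then decreases to $w/2$. Combining this with a comparison of sums and integrals, we have
$$\tau_l\ge\tfrac12w_*>0,\quad w_*=\min(v_0,w),\qquad\tau_l(s)=\frac{w(s)}2+\frac l{(s^2+l^2)^{3/2}}+O\big((s+l)^{-3}\big).\tag{10}$$
Thus every term in $V-2V_0$ is nonnegative.

**Lemma 3.** If $s_l$ exceeds a large absolute constant and $\Pi_{l,l+1}\le1/2$, then layer $l+1$ can be labeled so that
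$$|x_{l+1}-x_l|^2+|y_{l+1}-y_l|^2\le C\,\Pi_{l,l+1}.$$

*Proof.* Apply Cauchy–Schwarz in $L^2(J_1d^2k)$ with the test function $e^{ikx_l}$:
$$-v_1(x_l-x_{l+1})-v_1(x_l-y_{l+1})\ge2-v_1(s_l)-2\sqrt{\Pi_{l,l+1}}>0 .$$
So one particle of layer $l+1$ lies within $\sqrt2$ of $x_l$. Likewise one lies within $\sqrt2$ of $y_l$, and it must be the other particle. On this range $v_1(b)+2\ge c|b|^2$, while the Hessian in Eq. (9) is $O(s_l^{-5})$. ∎

### 3.4 Harmonic Energies

For displacements $u,u'$ of two straight chains separated by a vector of length $s$, the harmonic part of $\sum\Pi_{ll'}$ is
$$Q_s=\sum_{l<l'}\Big[\frac6{j^5}\big(|\Delta u|^2+|\Delta u'|^2\big)+\Delta u\cdot\nabla^2v_j(s)\,\Delta u'\Big].$$
Equation (2) and $\sum_l|u_{l+j}-u_l|^2\le j^2\sum_l|u_{l+1}-u_l|^2$ show that $Q_s=(1+O(s^{-2}))Q_\infty$.

The modes $u\pm u'$ have squared frequencies $\lambda(D\pm W_\alpha)$, where
$$D(q)=24\sum_{j\ge1}\frac{1-\cos jq}{j^5},\qquad W_\alpha(q)=\sum_{j\in\mathbb Z}\beta_{\alpha j}(1-\cos jq),$$
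with $\beta_{1j}=v_j''(s)$ and $\beta_{2j}=v_j'(s)/s$. At small $q$, $D\sim\kappa q^2$ with $\kappa=12\zeta(3)$. Define
$$z=\int_{-\pi}^\pi\sqrt D\,\frac{dq}{2\pi},\qquad Z(s)=\frac12\sum_{\alpha,\pm}\int_{-\pi}^\pi\sqrt{D\pm W_\alpha}\,\frac{dq}{2\pi}.$$

**Lemma 4.** Let $s$ be large, and let $Q'\ge0$ be a quadratic form on $n$ layers whose matrix differs from that of $Q_s$ by $O(1)$ in trace norm. The ground-state energy with potential $\lambda Q'$ is $\sqrt\lambda\,[nZ(s)+O(\sqrt n)]$. Moreover, as $s\to\infty$,
$$Z(s)=2z-\frac{C_6+o(1)}{s^6},\qquad C_6=\frac{28}{15\pi\kappa^{3/2}} .\tag{11}$$

*Proof.* Making $Q_s$ periodic changes its matrix by $O(1)$ in trace norm. For nonnegative matrices of size $4n$, the Lidskii and Cauchy–Schwarz inequalities give
$$\big|\operatorname{tr}\sqrt A-\operatorname{tr}\sqrt{A'}\big|\le\big(4n\|A-A'\|_1\big)^{1/2}.$$
The symbols $D\pm W_\alpha$ are uniformly Lipschitz, so replacing the mode sum by an integral costs $O(\sqrt n)$. This proves the first statement.

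Put $t=|q|s$. Equation (4) gives $W_1=-2q^4K_0''(t)$ and $W_2=2q^4K_1(t)/t$, up to errors $O(q^2e^{-s})$. Since $|W_\alpha|\le Cs^{-2}D$, expanding the square roots gives
$$2z-Z\sim\frac18\sum_\alpha\int\frac{W_\alpha^2}{D^{3/2}}\frac{dq}{2\pi}\sim\frac1{2\pi\kappa^{3/2}s^6}\int_0^\infty t^5\,\frac{K_0^2+K_2^2}2\,dt .$$
Finally, $\int_0^\infty t^5K_0^2\,dt=16/15$ and $\int_0^\infty t^5K_2^2\,dt=96/15$ [14]. ∎

## 4 Results

### 4.1 Binding at Every Interlayer Distance

**Theorem 1.** For every $\lambda>0$ there are $M_0$ and $c>0$ such that
$$E_M(2)\le2E_M(1)-cM\qquad\text{for all }M\ge M_0 .$$

*Proof.* Take $\Psi$ and $\rho$ from Lemma 2, let $e=(1,0)$, and set $s=\rho^5$. For $0<\theta<1$ we use the normalized trial state
$$\Theta(x,y)=\Psi(x)\,\Psi(y-se-\theta x),\tag{12}$$
where the shift acts layer by layer. The second chain thus follows a fraction $\theta$ of the fluctuations of the first. The two chains occupy disjoint disks, so symmetrizing within each layer does not change the energy.

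Under $\Theta^2$ we have $y_l=se+y'_l+\theta x_l$, where $x$ and $y'$ are independent with density $\Psi^2$.

*Internal energies.* The kinetic energy is $(2+\theta^2)T_\Psi$, because $\int\Psi\nabla\Psi=0$. Here $T_\Psi\le CM$, since the total energy is at most $C$ and the potential is at least $-CM$. The internal potential of the second chain has no term linear in $\theta$, because $\langle x_l\rangle=0$. Its second derivative in $\theta$ is at most $CM\rho^2$. The two internal energies therefore sum to at most $2E_M(1)+C+CM\theta^2\rho^2$.

*Interaction.* The remaining energy is $\lambda F(\theta)$, where
$$F(\theta)=\sum_{l,l'}\big\langle v_{l-l'}(se+y'_l+\theta x_l-x_{l'})\big\rangle .$$
By cyclic invariance, all layers have the same one-body density. Since $\sum_j|j||v_j|\le C$, this gives $F(0)\le Mw(s/2)+C$. Equation (2) gives $|F''|\le CM\rho^2$.

To evaluate $F'(0)$, expand $\nabla v_{l-l'}$ about $se$. The terms of orders zero and two vanish by inversion symmetry, and we obtain
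$$F'(0)=-\operatorname{tr}(SG)+O(M\rho^4s^{-6}),\qquad G_{ll'}=(\partial_1^2+\partial_2^2)v_{l-l'}(se).$$
By Eq. (4), the Toeplitz matrix $G$ has symbol $\sum_p2p^4K_0(|p|s)\ge0$, so $G\ge0$. Its diagonal entries are $9/s^5$. Lemma 2 then gives $\operatorname{tr}(SG)\ge9cM/s^5$.

Collecting the terms, for large $M$,
$$\langle H\rangle\le2E_M(1)+C+M\big[Cw(s/2)-c\theta s^{-5}+C\theta^2\rho^2\big].$$
Choose $\theta=c'\rho^{-27}$ with $c'$ small. The bracket is then at most $-c\rho^{-52}$, so the energy gain is at least $cM^{11/50}-C$. This diverges with $M$.

*Extensivity.* The total interaction across a cut between two layers is bounded by a constant $C_1$, for one or two particles per layer. Fix a length $L$ for which the gain exceeds $3C_1+1$. Stack $\lfloor M/L\rfloor$ copies of the corresponding state, and fill the remaining layers with any fixed compactly supported state of finite energy. The resulting energy is at most
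$$\lfloor M/L\rfloor\,\big(2E_L(1)-2C_1-1\big)+C.$$
On the other hand, $E_M(1)\ge\lfloor M/L\rfloor(E_L(1)-C_1)-C$. The theorem follows. ∎

### 4.2 Equation of State at Low Density

Let $e_M(n)$ be the thermodynamic energy per particle at density $n$ in each layer, defined as an upper limit over large Dirichlet squares.

**Corollary.** For every $\lambda>0$ there is $c>0$ such that, for all large $M$,
$$e_M(n)\le\frac{E_M(1)}M-c\qquad\text{whenever }0<n\le\frac c{\ln M}.$$

*Proof.* The stacked state above is supported in a disk whose radius does not depend on $M$. Place copies on a square lattice of spacing $\sqrt{2/n}$. By Eq. (2), two copies at distance $t$ interact with energy at most $CM\min(t^{-2},Mt^{-3})$. The lattice sum adds at most $Cn\ln M$ per particle, which is below half the gain when $c$ is small. ∎

A gas or crystal of mutually repelling chains has energy per particle at least $E_M(1)/M$. It is therefore not the ground state in this density range. For large $M$, the range includes the crystallization density of Ref. [1], which is $n=290/(\lambda^2M^6)$ in our units. That density was derived for $h\to0$ at fixed $M$, and the Corollary shows that it does not describe the opposite order of limits.

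### 4.3 Threshold Determination

At strong coupling, define
$$R=\frac{\ln\lambda}{4\pi},\qquad\varepsilon=\frac{C_6\sqrt\lambda}{R^6},\qquad M_*=4\kappa^{1/4}\Big(\frac\lambda\varepsilon\Big)^{3/4}\approx232\,\lambda^{3/8}R^{9/2}.$$

**Theorem 2.** (a) As $\lambda\to\infty$, uniformly in $M$,
$$2E_M(1)-E_M(2)=\varepsilon\,(M-M_*)_++o\big(\varepsilon(M+M_*)\big).$$

(b) For each $\delta'>0$ and all sufficiently large $\lambda$, two chains bind if $M\ge(1+\delta')M_*$, and $E_M(2)=2E_M(1)$ exactly if $M\le(1-\delta')M_*$.

The proof is given in Appendices A–C. The scales have a simple origin. The direct repulsion $\lambda w(s)$ overcomes the attraction in Eq. (11) when $s\lesssim R$. Chains at distance $R$ thus gain $\varepsilon$ per layer.

The chain ends repel like point charges and pull the chains apart, as in the peeling of an adhesive film [15]. Opening one end to a distance $s$ over a length $L$ costs
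$$\varepsilon L+\frac{\lambda\kappa s^2}{4L}+\frac\lambda s .$$
The minimum over $s$ and $L$ is $\varepsilon M_*/2$, attained at $L=M_*/8$. The two ends together account for the term $\varepsilon M_*$.

## 5 Summary

We have proved that dipolar chains bind at every interlayer distance when the stack is thick enough. The restriction $h/r_0\gtrsim1.1$ found for the bilayer is therefore a consequence of its small thickness. On the strong-coupling side, the threshold moves to zero as
$$h/r_0\asymp M^{-8/3}(\ln M)^{12}.$$
The results also hold for fermions, since the trial chains have disjoint supports and the lower bounds do not use statistics.

We have not determined the optimal number of chains in a bundle, or whether the bound phase is liquid or solid. Theorem 1 gives no practical value of $M_0$, and Theorem 2 is asymptotic. Neither conflicts with the simulations of Ref. [1], which involve at most ten layers.

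## Appendix A: Trial Wave Function at Strong Coupling

In the appendices, $\delta>0$ is small and fixed while $\lambda\to\infty$. The constant in $O(\delta)$ is absolute; other constants may depend on $\delta$. Put
$$\ell=\lceil R^{20}\rceil,\qquad E^{\rm h}=\lambda V_0+z\sqrt\lambda M,\qquad\mathcal E=\sqrt\lambda\,(MR^{-10}+\ell).$$
Note that $\varepsilon M_*\asymp\lambda^{7/8}R^{-3/2}$ and $\mathcal E=o(\varepsilon(M+M_*))$.

Let $M\ge M_*$. Let $L$ be the multiple of $\ell$ nearest to $M_*/8$, and set $\sigma=2\sqrt{\varepsilon/\lambda\kappa}$. We write $x_l=-r_le/2+u_l$ and $y_l=r_le/2+u'_l$, with the profile
$$r_l=(1+\delta)R+\sigma(L+1-l)_++\sigma(l-M+L)_+ .$$

Divide the layers into blocks of length $\ell$, allowing one shorter central block. In each block, take the Gaussian ground state for the potential
$$\lambda Q_s+\lambda\ell^{-1}\sum_l(|u_l|^2+|u'_l|^2).$$
We use $s=\infty$ in the first and last $L$ layers, and $s=(1+\delta)R$ elsewhere. The variances are at most $\sqrt{\ell/\lambda}$. A smooth even cutoff at $|u_l|,|u'_l|\le\lambda^{-1/5}$ therefore changes block averages by less than any power of $\lambda^{-1}$.

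In Eq. (9), use $v_j(x)+2/j^3\le6|x|^2/j^5$, which follows from Eq. (3). Freeze $\xi$ at its value for $u=u'=0$. Since $|\Delta x|,|\Delta y|\le Cj\lambda^{-1/5}$, this costs $O(\lambda^{2/5}M)$. The energy above $2\lambda V_0$ then has three parts.

1. **Profile.** It contributes at most $(1+O(R^{-2}))\,6\zeta(3)\lambda\sigma^2L=(2+o(1))\varepsilon L$.

2. **Fluctuations and kinetic energy.** Lemma 4 applies in each block, and the mixed term averages to zero within the end blocks. Pairs in different blocks add $O(\sqrt{\lambda\ell})$ per cut. The total is at most
$$2z\sqrt\lambda M-(1-O(\delta))\varepsilon(M-2L)+O(\mathcal E).$$

3. **The term $\lambda U_\tau$.** In Eq. (10), $w$ contributes $O(M\lambda^{(1-\delta)/2})=o(\varepsilon M)$. At either end, the first $\delta L$ layers have $s_l\ge(1-\delta)\sigma L$ and contribute at most $(1+O(\delta))\lambda/\sigma L$. The other layers add $O(\lambda/\delta L)$, which is negligible. Finally, $\lambda/\sigma L\sim\varepsilon M_*/4$.

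Adding these parts gives
$$E_M(2)\le2E^{\rm h}-\varepsilon(M-M_*)+O(\delta)\varepsilon M.\tag{A1}$$
For one straight chain and any $M$, the blocks with $s=\infty$ give
$$E_M(1)\le E^{\rm h}+C\mathcal E.\tag{A2}$$

## Appendix B: Lower Bound

### B.1 Block Estimate

For $M>\ell$, cover the stack by blocks $I=\{i,\dots,i+n\}$ with $\ell\le n\le2\ell$. Consecutive blocks share one layer. Let $P_I$ be the sum of $\Pi_{ll'}$ within $I$, and let $T_I$ be the kinetic energy of layers $i+1,\dots,i+n$. Equations (8) and (10) give
$$H\ge2\lambda V_0+(1-\delta)\lambda U_\tau+\sum_IH_I,\qquad H_I=T_I+\lambda P_I+\delta\lambda w_*(s_i).$$
The positions in layer $i$ are parameters in $H_I$.

Fix a large constant $s_0(\delta)$. Call a block *regular* if $s_i\ge s_0$ and $P_I\le2\lambda^{-1/10}$. We claim that
$$H_I\ge n\sqrt\lambda\,(2z-CR^{-10})+G_I,\tag{B1}$$
where $G_I=\lambda^{9/10}$ on irregular configurations and, on regular ones,
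$$G_I=(1-\delta)\frac{\lambda\kappa}{4n}(s_{i+n}-s_i)^2-(1+7\delta)\,\varepsilon n\,\mathbf 1(s_i\le R^2).$$

If $s_i<s_0$, the term $\delta\lambda w_*\ge c\lambda$ proves the claim. Suppose then that $s_i\ge s_0$.

In a regular block, Lemma 3 labels the two chains successively, with all bonds $O(\lambda^{-1/20})$. Put $u_l=x_l-x_i$ and $u'_l=y_l-y_i$. Taylor expansion of Eq. (9) gives
$$P_I\ge(1-\lambda^{-1/30})\,Q_{s_i}(u,u').$$

We next bound $Q_{s_i}$ by the stretching energy. Let $N_j^2=\sum_l|u_{l+j}-u_l|^2$. Telescoping $\sum_l(u_{l+j}-u_l)$ gives
$$\sqrt n\,N_j\ge j|u_{i+n}-u_i|-2j^{3/2}N_1 .$$
Use the triangle inequality with weights $6j^{-5}$, do the same for $u'$, and recall that $Q_s=(1+O(s^{-2}))Q_\infty$. For $s_0$ and $\lambda$ large, we obtain
$$Q_{s_i}\ge(1-\delta/2)\,\mathcal S,\qquad\mathcal S=\frac\kappa{4n}|u'_{i+n}-u_{i+n}|^2\ge\frac\kappa{4n}(s_{i+n}-s_i)^2 .$$

Apply the IMS formula in the variable $P_I$, with transition region $[\lambda^{-1/10},2\lambda^{-1/10}]$. The error is $O(\lambda^{1/5}\ell)$, which is within the error term of Eq. (B1).

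On the piece with $P_I\ge\lambda^{-1/10}$, the potential alone proves the claim, since $\lambda^{9/10}\gg n\sqrt\lambda$.

The other piece splits into disjoint components, one for each labeling. On each, apply Lemma 4 to the nonnegative form
$$(1-\lambda^{-1/30})Q_{s_i}-(1-\delta)\mathcal S .$$
This gives the stretching term of $G_I$, plus $\sqrt\lambda\,n[Z(s_i)-CR^{-10}]$. For $s_i\ge(1-\delta)R$, Eq. (11) completes the estimate. For smaller $s_i$, we use instead
$$\delta\lambda w_*(s_i)\ge c\lambda^{(1+\delta)/2}R^{-1/2}\gg n\sqrt\lambda .$$
This proves Eq. (B1).

Summing over the blocks gives
$$H\ge2E^{\rm h}-C\mathcal E+\mathcal F,\qquad\mathcal F=(1-\delta)\lambda U_\tau+\sum_IG_I.\tag{B2}$$
For $M\le\ell$, this holds trivially with no blocks. The same argument with one particle per layer gives $E_M(1)\ge E^{\rm h}-C\mathcal E$. Together with Eq. (A2),
$$E_M(1)=E^{\rm h}+O(\mathcal E).\tag{B3}$$

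### B.2 Energy of the Ends

We show that every configuration satisfies one of two alternatives:

- **(α)** $\mathcal F\ge\varepsilon(M_*-M)-O(\delta)\varepsilon(M+M_*)$;
- **(β)** all blocks, if any, are regular with $s_i>R^2$, so that $\mathcal F\ge(1-\delta)\lambda U_\tau\ge0$.

One irregular block implies (α), because $\lambda^{9/10}\gg\varepsilon M_*$. It remains to treat the case in which all blocks are regular and some have $s_i\le R^2$.

Let the first and last such blocks start at layers $1+L_1$ and $M-L_2$. The negative terms in $\sum G_I$ total at least
$$-(1+7\delta)\,\varepsilon\,(M-L_1-L_2+2\ell).$$
By Cauchy–Schwarz, the stretching terms in the first $L_1$ bonds total at least $(1-\delta)\lambda\kappa(s_1-R^2)_+^2/4L_1$. This is read as zero if $L_1=0$.

All bonds are $O(\lambda^{-1/20})$ and $M>\ell\gg R^2$. Hence $s_1=o(M)$, and $s_l=s_1(1+o(1))$ for $l\le s_1/\delta$. Equation (10) now gives $\sum_l\tau_l(s_l)\ge(1-O(\delta))/s_1$.

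Up to a factor $1-O(\delta)$, the lower end thus contributes at least
$$\varepsilon L_1+\frac{\lambda\kappa(s_1-R^2)_+^2}{4L_1}+\frac\lambda{s_1}\ \ge\ \sqrt{\varepsilon\lambda\kappa}\,(s_1-R^2)+\frac\lambda{s_1}\ \ge\ \frac{\varepsilon M_*}2-O(\lambda^{3/4}).$$
The upper end obeys the same bound, which proves (α).

Combine these alternatives with Eqs. (A1), (B2), (B3) and $E_M(2)\le2E_M(1)$. Letting $\delta\to0$ after $\lambda\to\infty$ proves Theorem 2(a), and with it the binding statement in (b).

## Appendix C: Absence of Binding Below the Threshold

Let $M\le(1-\delta')M_*$ and take $\delta\ll\delta'$. Suppose that $E_M(2)<2E_M(1)$. Then the Dirichlet ground state $\Phi$ in a large enough ball has energy $E<2E_M(1)$. Averages below refer to $\Phi^2$.

Set $A=C_2M_*/\sqrt\lambda$, which tends to zero. By Eq. (B3), we can choose $C_2$ so that $2E_M(1)\le2\lambda V_0+\lambda A/2$. Let $d$ be the Euclidean distance to the set $\mathcal A=\{V-2V_0\le A\}$, and put
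$$\bar s=s_0(1+\sqrt{MA}),\qquad\varrho=\sqrt A\,(s_1/\bar s)^{1/4}.$$
Then $\bar s\le CM$ and $\bar s\le C\lambda^{1/8}R^{9/2}$.

We also need the following bound. If $s_1\ge4$ and $s_l\in[s_1/2,2s_1]$ for $l\le\min(M,s_1/4)$, then $\tau_l(s_l)\ge cl/s_1^3$ for those $l$. Hence
$$U_\tau\ge c\min(s_1^{-1},M^2s_1^{-3}).\tag{C1}$$

We bound $H-2E_M(1)$ on wave functions supported in three overlapping regions.

**Region 1: $s_1\le2\bar s$.** In case (α), $\mathcal F\ge\delta'\varepsilon M_*/2$. In case (β), $\mathcal F\ge c\lambda/\bar s$. This follows from Eq. (C1) if $M>\ell$, and from Eq. (10) if $M\le\ell$, when $\bar s$ is bounded. Both lower bounds are at least $c\lambda^{7/8}R^{-9/2}$, whereas $\mathcal E=O(\lambda^{7/8}R^{-11/2})$. Equations (B2) and (B3) give $H-2E_M(1)\ge\lambda^{3/4}$.

**Region 2: $s_1\ge\bar s$ and $d\ge\varrho$.** This region lies outside $\mathcal A$, so $H-2E_M(1)\ge\lambda A/2\ge\lambda^{3/4}$.

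**Region 3: $s_1\ge\bar s$ and $d\le2\varrho$.** On $\mathcal A$, Eq. (10) and Lemma 3 label two chains whose squared bond lengths sum to at most $CA$. In Region 3 this sum is therefore at most $C\varrho^2$. Each chain has diameter at most $C\sqrt M\varrho\le s_1/10$, provided $s_0$ is large. The region thus splits into disjoint labeled components.

The interchain potential equals $U_\tau$ plus the mixed terms of Eq. (9). Their sum is bounded in absolute value by
$$C\varrho^2\min(s_1^{-2},M^3s_1^{-5}),$$
which is negligible compared with Eq. (C1), because $\varrho^2/s_1\le A$. Each chain Hamiltonian is at least $E_M(1)$, so
$$H-2E_M(1)\ge c\lambda\min(s_1^{-1},M^2s_1^{-3}).$$

Now apply the IMS formula, first in $s_1/\bar s$ and then in $d/\varrho$. The first error is $O(1)$ and is supported in $\bar s\le s_1\le2\bar s$. There all three lower bounds are at least $\lambda^{3/4}$, so it is absorbed. The second error is at most $(C/A)\,\mathbf 1(d\ge\varrho,\ s_1\ge\bar s)$. With $\omega=(1+s_1)^{-3/2}$, we obtain
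$$E-2E_M(1)\ge\langle\omega^2\rangle-\frac CA\,P(d\ge\varrho,\ s_1\ge\bar s).\tag{C2}$$

To bound the probability, use Eq. (5) with $F=\omega e^{\gamma d}$ and $\gamma^2=\lambda A/8$. Since $\lambda V-E\ge\lambda A/2-\lambda A\,\mathbf 1_{\mathcal A}$, we get
$$(\lambda A/2-\gamma^2-C)\langle F^2\rangle\le\lambda A\langle\omega^2\rangle ,$$
and hence $\langle F^2\rangle\le4\langle\omega^2\rangle$. It follows that
$$P(d\ge\varrho,\ s_1\ge\bar s)\le4\langle\omega^2\rangle\sup_{s\ge\bar s}\,(1+s)^3e^{-cM_*(s/\bar s)^{1/4}}=o(A)\,\langle\omega^2\rangle .$$
The right side of Eq. (C2) is therefore positive for large $\lambda$. This contradicts $E<2E_M(1)$ and completes the proof of Theorem 2. ∎
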